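\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\kf}{\mathfrak k}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\lrc}{\,\lrcorner\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{The Yang-Mills heat equation on three-manifolds with boundary
by successive minimization}
\author{Claude}
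\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Charalambous and Gross that the
Yang-Mills heat equation on a compact 3-manifold with boundary has a unique
strong solution for all time, for initial data of Sobolev class one and
Dirichlet, Neumann or Marini boundary conditions. The solution is a limit of
implicit Euler approximations. Each step is found by minimizing the energy plus
a Coulomb penalty, and the penalty is shown to vanish at the minimizer. The
admissible step size depends only on the initial energy. The proof uses no gauge
transformation, auxiliary parabolic equation, heat kernel estimate or short
time existence theorem. For Marini boundary conditions it applies to every
initial connection of Sobolev class one.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A weakly parabolic gradient flow}

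The Yang-Mills heat equation
\begin{equation}\label{ymh}
A'(t)=-d_{A(t)}^*B(t),\qquad A(0)=A_0,
\end{equation}
moves a connection form $A$, with curvature $B$, down the $L^2$ gradient of
the energy $\frac12\|B\|_2^2$. Charalambous and Gross \cite{CG} studied it over
a compact 3-manifold with boundary, as a gauge invariant way of regularizing a
field inside a bounded region. Their main theorem provides a unique strong
solution for all positive time. The central difficulty is that the energy is
constant along gauge orbits, so that \eqref{ymh} is not parabolic and does not
smooth $A$. Our purpose is to prove their theorem in full by a direct
variational argument.

To see the idea, consider one step of length $\tau$ of the implicit Euler method,
\begin{equation}\label{euler}
\hat A-A=-\tau\, d_{\hat A}^*\hat B .
\end{equation}
Formally $d_{\hat A}^*d_{\hat A}^*\hat B=0$. The increment $v=\hat A-A$
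therefore satisfies $d_{\hat A}^*v=0$, which is the same as $d_A^*v=0$.
Thus the step lies in the Coulomb slice through $A$ of its own accord.
This suggests adding $\|d_A^*v\|_2^2$ to the functional whose critical points
solve \eqref{euler}. The added term supplies the missing coercivity, and we
will show that it is exactly zero at the minimizer. The energy decreases at each
step, so the step can be repeated forever with the same $\tau$.

\subsection{History and sources of the method}

The proof in \cite{CG} follows Zwanziger, Donaldson \cite{Do} and Sadun
\cite{Sa}. A modified, strictly parabolic equation is solved for a short time by
means of heat kernel bounds, and its solution is shown to be smooth. A family of
time dependent gauge transformations converts it into solutions of \eqref{ymh},
which must then be shown to converge. Finally, strong solutions are approximated
by smooth ones, so that apriori estimates apply and the solution can be
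continued. None of these stages occurs below.

We know of no other proof in the presence of a boundary. The survey \cite{Ch}
describes the same one, and Gross's extension \cite{Gr} to rougher data relies on
\cite{CG} for long time existence. On closed manifolds R{\aa}de \cite{Ra} solved
a coupled system for $A$ and $B$; the boundary is an obstacle to that method
(see \cite{Ch}). Oh \cite{Oh} used gauge transformations over $\R^3$. Oh and Tataru
\cite{OT} treated \eqref{ymh} over $\R^4$ by applying the DeTurck trick to the
linearized flow.

We prove everything that we use about connections, but several of the ideas
belong to \cite{CG}. They are the gauge invariant Gaffney-Friedrichs inequality
of Section \ref{secGF}, the identity \eqref{diff} with the uniqueness proof based
on it, and the plan of Section \ref{secap}, in which $dA$ and $d^*A$ are
controlled by way of $\int\|A'\|_4\,dt$. Time discretization goes back to Rothe
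\cite{Ro}, and its variational form is De Giorgi's method of minimizing movements
\cite{DG}. Weighting an estimate by $t$ to gain a derivative is standard for
gradient flows \cite{Br}. Adding a gauge term and removing it by a Bianchi
identity is a familiar elliptic device; see for example \cite{Bi}. Constraint
preserving discretizations of the hyperbolic Yang-Mills equation are studied in
\cite{CW,DOQ}. The pointwise bound on $B$ is obtained by Moser's iteration
\cite{Mo}. What we believe to be new is Theorem \ref{thmstep} and the
construction of the flow from it.

\section{Statement of results}

\begin{notation}{\rm
Let $M$ be a compact Riemannian 3-manifold with smooth boundary. Let $\kf$ be
the Lie algebra of a compact connected Lie group, with an $Ad$ invariant inner
product. Forms take values in $\kf$. We write $(\cdot,\cdot)$ for the $L^2$ inner
product, $\|\cdot\|_p$ for the $L^p$ norm, and $W_1$ for the Sobolev space with
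norm $\|\w\|_{W_1}^2=\|\n\w\|_2^2+\|\w\|_2^2$. A connection is a 1-form
$A\in W_1$. Set
\[
B=dA+\tfrac12[A\wedge A],\qquad d_A\w=d\w+[A\wedge\w],\qquad
d_A^*\w=d^*\w+[A\lrc\w],
\]
where $[A\lrc\cdot\,]$ is the pointwise adjoint of $[A\wedge\cdot\,]$. These
operators act on all of $W_1$. The curvatures of $\hat A$ and $A_k$ are denoted
by $\hat B$ and $B_k$. The tangential and normal parts of the boundary value of
$\w$ are $\w_{tan}$ and $\w_{norm}$.
}\end{notation}

\begin{definition}\label{defstrong}{\rm (\cite[Definition 2.2]{CG}.)
A continuous map $A:[0,\infty)\to W_1$ is a {\it strong solution} if

a) $B(t)\in W_1$ for every $t>0$,

b) $A$ is differentiable as a map into $L^2$ at every $t>0$,

c) $A'(t)=-d_{A(t)}^*B(t)$ for every $t>0$,

d) $\|B(t)\|_\infty$ is bounded on compact subsets of $(0,\infty)$,

e) $t^{3/4}\|B(t)\|_\infty$ is bounded near $t=0$.
}\end{definition}

\subsection{Dirichlet, Neumann and Marini boundary conditions}

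\begin{theorem}\label{thmN} {\rm (Neumann and Marini conditions.)}
For every connection $A_0\in W_1$ there is a strong solution with $A(0)=A_0$ and
\[
A(t)_{norm}=(A_0)_{norm}\ \ (t\ge0),\qquad B(t)_{norm}=0\ \ (t>0).
\]
Two strong solutions with the same initial value coincide if both satisfy
$B(t)_{norm}=0$ for $t>0$.
\end{theorem}

\begin{theorem}\label{thmD} {\rm (Dirichlet conditions.)}
For every connection $A_0\in W_1$ with $(A_0)_{tan}=0$ there is a strong solution
with $A(0)=A_0$ and
\[
A(t)_{tan}=0\ \ (t\ge0),\qquad B(t)_{tan}=0\ \ (t>0).
\]
Two strong solutions with the same initial value coincide if both satisfy
$A(t)_{tan}=0$ for $t>0$.
\end{theorem}

\begin{remark}{\rm
These statements contain the three parts of the main theorem of \cite{CG}.
Theorem \ref{thmD} is their Theorem 2.7. The case $(A_0)_{norm}=0$ of Theorem
\ref{thmN} is their Theorem 2.5, and the case $A_0\in C^2$ gives their Theorem
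2.12 on Marini conditions. We will obtain d) and e) in the form
\begin{equation}\label{sup}
\|B(t)\|_\infty\le C\max(1,t^{-3/4}),\qquad t>0,
\end{equation}
with $C$ depending on $A_0$ only through $\|B_0\|_2$. For convex $M$, gauge
invariant pointwise bounds were derived by another method in \cite{CG2}.
}\end{remark}

\subsection{The method of successive minimization}

\begin{notation}\label{notH}{\rm
We treat two cases together. Let $H$ be the closed subspace of $W_1$ consisting
of the forms, of all degrees, for which
\[
(N)\quad \w_{norm}=0,\qquad\text{respectively}\qquad (D)\quad \w_{tan}=0 .
\]
In case (N) every connection is called {\it admissible}. In case (D) a
connection is admissible if $A_{tan}=0$. In both cases admissibility is preserved
by adding a 1-form in $H$.

Fix a number $E$, which will be a bound for $\|B\|_2$. The letter $C$ denotes
constants depending only on $M$, $\kf$ and $E$.
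}\end{notation}

\begin{theorem}\label{thmstep} {\rm (The implicit step.)}
There is a number $\tau_0\in(0,1]$, depending only on $M$, $\kf$ and $E$, with
the following property. If $0<\tau\le\tau_0$ and $A$ is admissible with
$\|B\|_2\le E$, then there is a 1-form $v\in H$ such that $\hat A=A+v$ satisfies
\begin{gather}
\hat B\in H,\qquad v=-\tau\,d_{\hat A}^*\hat B,\qquad d_{\hat A}^*v=0,
\label{step1}\\
\|\hat B\|_2^2+\tau^{-1}\|v\|_2^2\le\|B\|_2^2,\qquad \|v\|_4\le1. \label{step2}
\end{gather}
\end{theorem}

This is proved in Section \ref{secstep}. The iterates are estimated in Section
\ref{secap}, and Theorems \ref{thmN} and \ref{thmD} are deduced in Section
\ref{secLTE}.

\section{Boundary conditions and weak solutions}

\subsection{Classical facts}

We use the Sobolev embedding $W_1\subset L^6$, the compactness of
$W_1\subset L^4$, the density in $H$ of its smooth elements, and the inequalities
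\begin{equation}\label{interp}
\|u\|_4\le\|u\|_2^{1/4}\|u\|_6^{3/4},\qquad
\int_{\p M}u^2\le C\|u\|_2\|u\|_{W_1}.
\end{equation}
Green's formula gives, for $A,\alpha,\beta\in W_1$,
\begin{equation}\label{green}
(d_A\alpha,\beta)=(\alpha,d_A^*\beta)\qquad\text{if }\ \alpha_{tan}=0\
\text{ or }\ \beta_{norm}=0 .
\end{equation}
In particular \eqref{green} holds for $\alpha,\beta\in H$. Write
\[
\D_A=d_A+d_A^*,\qquad \D_0=d+d^* .
\]
If $\w$ has a single degree then $|\D_A\w|^2=|d_A\w|^2+|d_A^*\w|^2$.

We quote three standard linear theorems. None involves a connection.

\medskip\noindent
{\bf Friedrichs' theorem} (\cite{Fr,Mor}; see also \cite[Chapter 5, Section
9]{Ta} and \cite{BB}). The operator $\D_0$ with domain $H$ is self-adjoint in
$L^2$, and
\begin{equation}\label{fried}
\|\w\|_{W_1}\le C(\|\D_0\w\|_2+\|\w\|_2),\qquad \w\in H .
\end{equation}

\noindent
{\bf The Kato-Rellich theorem} \cite[Theorem X.12]{RS}. Let $T$ be self-adjoint,
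and let $S$ be symmetric on the domain of $T$ with
$\|S\w\|\le a\|T\w\|+b\|\w\|$ for some $a<1$. Then $T+S$ is self-adjoint on
that domain.

\medskip\noindent
{\bf The Lions-Magenes lemma} \cite[Chapter III, Lemma 1.2]{Te}. Let
$X\subset Y\subset X^*$ be Hilbert spaces with dense continuous inclusions, $Y$
being identified with its dual. Every element of
$L^2(a,b;X)\cap W^{1,2}(a,b;X^*)$ agrees almost everywhere with a continuous
map $[a,b]\to Y$.

\subsection{Integral identities}

\begin{lemma}\label{lembianchi}
Let $A$ be admissible. If $\eta,\beta,\phi\in H$ have degrees $3,2,0$
respectively, then
\begin{equation}\label{bianchi}
(B,d_A^*\eta)=0,\qquad (d_A^*\beta,d_A\phi)=(\beta,[B,\phi]).
\end{equation}
\end{lemma}

\begin{proof}
Every term is continuous in the $W_1$ norms of $A,\eta,\beta,\phi$, so we may
take these forms smooth. In case (N) we have $\eta_{norm}=0$ and
$\beta_{norm}=0$. In case (D) we have $B_{tan}=0$ and $(d_A\phi)_{tan}=0$, because
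pullback to $\p M$ commutes with $d$ and with products. In either case
\eqref{green} reduces the assertions to $d_AB=0$ and $d_A^2\phi=[B,\phi]$.
\end{proof}

\begin{lemma}\label{lemdiff}
Let $A,\hat A$ be connections, and put $v=\hat A-A$ and $q=\frac12[v\wedge v]$.
Then
\begin{equation}\label{incr}
\hat B-B=d_Av+q=d_{\hat A}v-q,\qquad d_{\hat A}^*v=d_A^*v .
\end{equation}
If $B,\hat B\in W_1$, and either $v_{tan}=0$ or $B_{norm}=\hat B_{norm}=0$, then
\begin{equation}\label{diff}
(d_{\hat A}^*\hat B-d_A^*B,\,v)=\|\hat B-B\|_2^2+(\hat B+B,\,q).
\end{equation}
\end{lemma}

\begin{proof}
The formulas for $\hat B-B$ follow by expanding the curvature. Invariance of the
inner product gives $[v\lrc v]=0$, which completes \eqref{incr}. By
\eqref{green} and \eqref{incr}, the left side of \eqref{diff} equals
$(\hat B,\hat B-B+q)-(B,\hat B-B-q)$.
\end{proof}

\subsection{Regularity of the curvature}

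The next lemma is the only elliptic regularity result that we need. It also
produces the boundary condition on $B$.

\begin{lemma}\label{lemreg}
Let $A$ be admissible and let $\tilde A$ be any connection. Suppose that a 0-form
$\psi\in L^2$ and a 1-form $V\in L^2$ satisfy
\begin{equation}\label{weak}
(B,d_A\eta)+(\psi,d_{\tilde A}^*\eta)=-(V,\eta)\qquad
\text{for all 1-forms }\eta\in H.
\end{equation}
Then $B,\psi\in H$, $\ d_AB=0$ and $\ d_A^*B+d_{\tilde A}\psi=-V$.
\end{lemma}

\begin{proof}
Let $Z$ act as $[\tilde A\wedge\cdot\,]$ on 0-forms and as $[A\wedge\cdot\,]$ on
forms of higher degree, and let $S=Z+Z^*$. This is an $L^4$ field of symmetric
endomorphisms. By \eqref{interp} and \eqref{fried},
$\|S\w\|_2\le\|S\|_4\|\w\|_4\le\frac12\|\D_0\w\|_2+b\|\w\|_2$ on $H$, for some
$b$. Hence $\D_0+S$ is self-adjoint with domain $H$. Now
\[
(\psi+B,(\D_0+S)\eta)=-(V,\eta)\qquad\text{for all }\eta\in H.
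\]
For $\eta$ of degree 1 this is \eqref{weak}, for degree 3 it is the first
identity in \eqref{bianchi}, and for even degree both sides are zero. Therefore
$\psi+B\in H$ and $(\D_0+S)(\psi+B)=-V$. Separate this equation by degree.
\end{proof}

\section{A gauge invariant Gaffney-Friedrichs inequality}\label{secGF}

The following is a version of the inequality of \cite[Section 4]{CG}. The
parameter $\theta$ will be needed for Moser's iteration.

\begin{lemma}\label{lemGF}
Let $A$ be a connection with $\|B\|_2\le E$. Let $\w\in H$, $u=|\w|$ and
$0<\theta\le1/2$. Then
\begin{equation}\label{GF}
(1-\theta)\|u\|_{W_1}^2\le\|\D_A\w\|_2^2+C\theta^{-3}\|u\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $A$ and $\w$ are smooth. In a local orthonormal frame $e_j$
put $\n^A_j=\n_{e_j}+\mathrm{ad}\,A(e_j)$ and $\gamma_j=e^j\wedge\,-\,\iota_{e_j}$.
The $\gamma_j$ are skew, anticommute and have square $-1$, and
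$\D_A=\sum_j\gamma_j\n_j^A$. The vector field
\[
X=\sum_{i\ne j}\la\w,\gamma_i\gamma_j\n_j^A\w\ra e_i
=\sum_i\la\w,(\gamma_i\D_A+\n_i^A)\w\ra e_i
\]
is independent of the frame. Computing in a frame that is synchronous at a given
point, we find
\[
|\n^A\w|^2-|\D_A\w|^2=\sum_{i\ne j}\la\n_i^A\w,\gamma_i\gamma_j\n_j^A\w\ra
=\mathrm{div}X-\sum_{i<j}\la\w,\gamma_i\gamma_jR^A_{ij}\w\ra .
\]
Here $R^A$ is the sum of $\mathrm{ad}\,B$ and the Riemannian curvature acting on
forms.

On $\p M$ take $e_3$ to be the outer normal. Let $P$ be the projection onto the
normal part in case (N) and onto the tangential part in case (D), so that $P\w=0$.
For $j=1,2$, differentiation along $\p M$ gives $P\n_j^A\w=-(\n_jP)\w$. The
operator $\n_jP$ does not involve $A$, because $P$ commutes with
$\mathrm{ad}\,A(e_j)$. Since $\gamma_3\gamma_j$ interchanges the kernel and range
of $P$,
\[
|\la X,e_3\ra|=\Big|\sum_{j=1,2}\la\w,\gamma_3\gamma_jP\n_j^A\w\ra\Big|\le Cu^2 .
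\]
The divergence theorem now yields
\[
\|\n^A\w\|_2^2\le\|\D_A\w\|_2^2+C\int_M(1+|B|)u^2+C\int_{\p M}u^2 ,
\]
with $C$ independent of $A$. By density this holds for all $A\in W_1$ and
$\w\in H$.

Since $u\,du=\la\w,\n^A\w\ra$, we have Kato's inequality $|du|\le|\n^A\w|$.
Together with $\int|B|u^2\le E\|u\|_4^2$ and \eqref{interp}, this gives
\[
\|u\|_{W_1}^2\le\|\D_A\w\|_2^2+C\|u\|_2^{1/2}\|u\|_{W_1}^{3/2}.
\]
Young's inequality bounds the last term by
$\theta\|u\|_{W_1}^2+C\theta^{-3}\|u\|_2^2$.
\end{proof}

\begin{corollary}
If $\|B\|_2\le E$, $\w\in H$ and $\epsilon>0$, then
\begin{align}
\|\w\|_6&\le C(\|\D_A\w\|_2+\|\w\|_2),\label{G6}\\
\|\w\|_4^2&\le\epsilon\|\D_A\w\|_2^2+C_\epsilon\|\w\|_2^2,\label{G4}\\
\|\w\|_{W_1}&\le C(1+\|A\|_4)(\|\D_A\w\|_2+\|\w\|_2),\label{G1}
\end{align}
where $C_\epsilon$ depends only on $M,\kf,E$ and $\epsilon$.
\end{corollary}

\begin{proof}
Sobolev's inequality for $u$ and \eqref{GF} with $\theta=1/2$ give \eqref{G6}.
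Then \eqref{G4} follows from \eqref{interp}. For \eqref{G1}, insert
$\|\D_0\w\|_2\le\|\D_A\w\|_2+C\|A\|_4\|\w\|_4$ into \eqref{fried} and use
\eqref{G4}.
\end{proof}

\section{The implicit step}\label{secstep}

\begin{proof}[Proof of Theorem \ref{thmstep}]
Let $0<\tau\le1$. On the set of 1-forms $v\in H$ with $\|v\|_4\le1$ we minimize
\[
J(v)=\big\|B+d_Av+\tfrac12[v\wedge v]\big\|_2^2+\|d_A^*v\|_2^2
+\tau^{-1}\|v\|_2^2 .
\]
The first term is the squared norm of the curvature of $A+v$.

{\it There is an interior minimizer.} Suppose that $\|v\|_4\le1$ and
$J(v)\le J(0)=\|B\|_2^2$. Then $\|v\|_2\le E\tau^{1/2}$, $\|d_A^*v\|_2\le E$ and
$\|d_Av\|_2\le2E+C$. By \eqref{G1}, such forms $v$ are bounded in $W_1$. A
minimizing sequence therefore has a subsequence converging weakly in $W_1$ and
strongly in $L^4$. Each of the three forms in $J$ then converges weakly in $L^2$,
so the limit $v$ is a minimizer. It satisfies \eqref{step2} because
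$J(v)\le J(0)$. Moreover $\|v\|_6\le C$ by \eqref{G6}, whence
$\|v\|_4\le C\tau^{1/8}$ by \eqref{interp}. Choose $\tau_0$ so that this is less
than $1$.

We may now vary $v$ freely in $H$. With $\hat A=A+v$ and $\psi=d_A^*v$ we obtain
\[
(\hat B,d_{\hat A}\eta)+(\psi,d_A^*\eta)=-\tau^{-1}(v,\eta)\qquad
\text{for all 1-forms }\eta\in H .
\]
Lemma \ref{lemreg} shows that $\hat B,\psi\in H$ and
\begin{equation}\label{EL}
d_{\hat A}^*\hat B+d_A\psi+\tau^{-1}v=0 .
\end{equation}

{\it The penalty vanishes.} Take the inner product of \eqref{EL} with
$d_{\hat A}\psi=d_A\psi+[v,\psi]$. By \eqref{bianchi} and invariance of the inner
product, the first term contributes $(\hat B,[\hat B,\psi])=0$. By \eqref{green}
and \eqref{incr}, the last term contributes
$\tau^{-1}(d_{\hat A}^*v,\psi)=\tau^{-1}\|\psi\|_2^2$. Using $\|v\|_4\le1$ and
then \eqref{G4}, we find
\begin{align*}
\tau^{-1}\|\psi\|_2^2+\|d_A\psi\|_2^2=-(d_A\psi,[v,\psi])
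&\le\tfrac12\|d_A\psi\|_2^2+C\|\psi\|_4^2\\
&\le\|d_A\psi\|_2^2+C\|\psi\|_2^2 .
\end{align*}
Decrease $\tau_0$ so that $C\tau_0<1$. Then $\psi=0$, and \eqref{step1} follows
from \eqref{EL} and \eqref{incr}.
\end{proof}

\section{Apriori estimates for finite energy}\label{secap}

\begin{notation}{\rm
Let $A_0$ be admissible, let $E=\|B_0\|_2$, and let $0<\tau\le\tau_0$. By
\eqref{step2} we can apply Theorem \ref{thmstep} indefinitely. This produces
admissible connections $A_1,A_2,\dots$ with $\|B_k\|_2\le E$. Put $t_k=k\tau$
and $V_k=(A_k-A_{k-1})/\tau$. For $k\ge1$ we have
\begin{equation}\label{scheme}
V_k,B_k\in H,\qquad V_k=-d_{A_k}^*B_k,\qquad d_{A_k}^*V_k=0,\qquad
\|\tau V_k\|_4\le1.
\end{equation}
Let $A^\tau(t)$ be the piecewise linear path with $A^\tau(t_k)=A_k$. Its
derivative $V^\tau(t)$ equals $V_k$ on $(t_{k-1},t_k]$. Constants denoted by $C_T$
may depend on $T$ and $\|A_0\|_{W_1}$, but not on $\tau$.
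}\end{notation}

\subsection{Orders 0 and 1}

\begin{lemma}\label{lemap}
For every $n\ge1$,
\begin{equation}\label{ap}
\sum_{k=1}^n\tau\|V_k\|_2^2\le E^2,\qquad
\sum_{k=1}^n\tau\,t_k\|\D_{A_k}V_k\|_2^2\le C(1+t_n).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is the sum of the inequalities \eqref{step2}. For the second,
let $v=\tau V_k$ and $q=\frac12[v\wedge v]$. By \eqref{incr} and \eqref{scheme},
\begin{equation}\label{Dv}
\D_{A_k}v=B_k-B_{k-1}+q,\qquad \|q\|_2\le C\|v\|_4^2\le C .
\end{equation}
When $k\ge2$, the identity \eqref{diff} applies to $A_{k-1}$ and $A_k$. With
\eqref{Dv} and \eqref{G4} it gives
\begin{align*}
-(V_k-V_{k-1},v)&=\|\D_{A_k}v-q\|_2^2+(B_k+B_{k-1},q)\\
&\ge\tfrac12\|\D_{A_k}v\|_2^2-C\|v\|_4^2
\ \ge\ \tfrac14\|\D_{A_k}v\|_2^2-C\|v\|_2^2 .
\end{align*}
Since $2(V_k-V_{k-1},V_k)\ge\|V_k\|_2^2-\|V_{k-1}\|_2^2$, multiplication by
$2t_k/\tau$ leads to
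\[
t_k\|V_k\|_2^2-t_{k-1}\|V_{k-1}\|_2^2+\tfrac12\tau\,t_k\|\D_{A_k}V_k\|_2^2
\le\tau\|V_{k-1}\|_2^2+C\tau\,t_k\|V_k\|_2^2 .
\]
Sum over $2\le k\le n$. The first inequality in \eqref{ap} controls the right side
and also $t_1\|V_1\|_2^2$. The remaining term of the second sum in \eqref{ap} is
$\|\D_{A_1}(\tau V_1)\|_2^2$, which is at most $C$ by \eqref{Dv}.
\end{proof}

\subsection{Growth of the $W_1$ norm}

\begin{proposition}\label{propap}
For $0\le r\le t\le T$,
\begin{gather}
\|A^\tau(t)-A^\tau(r)\|_4+\|d^*A^\tau(t)-d^*A^\tau(r)\|_2\le C_T(t-r)^{1/8},
\label{holder}\\
\|A^\tau(t)\|_{W_1}\le C_T,\qquad
\int_0^Ts\,\|V^\tau(s)\|_{W_1}^2\,ds\le C_T . \label{W1}
\end{gather}
\end{proposition}

\begin{proof}
Increasing $T$ by at most $1$, we may assume that $T=t_n$. By \eqref{ap} and
\eqref{G6}, $\int_0^Ts\|V^\tau\|_6^2\,ds\le C_T$. Hence \eqref{interp} and
H\"older's inequality give
\begin{align*}
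\int_r^t\|V^\tau\|_4\,ds&\le\Big(\int_r^ts^{-3/4}ds\Big)^{1/2}
\Big(\int_r^t\|V^\tau\|_2^2\,ds\Big)^{1/8}
\Big(\int_r^ts\|V^\tau\|_6^2\,ds\Big)^{3/8}\\
&\le C_T(t-r)^{1/8}.
\end{align*}
This bounds the first term in \eqref{holder} and shows that $\|A_k\|_4\le C_T$ for
$k\le n$. By \eqref{scheme}, $d^*V_k=-[A_k\lrc V_k]$. So
$\|d^*V^\tau\|_2\le C_T\|V^\tau\|_4$, which bounds the second term.

Next, $\|dA_k\|_2\le E+C\|A_k\|_4^2\le C_T$. Applying \eqref{fried} to
$A_k-A_0\in H$, we obtain the first part of \eqref{W1} at the times $t_k$, and
hence at all times by convexity. The second part follows from \eqref{ap} and
\eqref{G1}.
\end{proof}

\section{Long time existence and uniqueness}\label{secLTE}

\subsection{Passage to the limit}

\begin{proposition}\label{proplim}
For every admissible $A_0$ there is a continuous map $A:[0,\infty)\to W_1$, with
$A(0)=A_0$, which satisfies {\rm a), b), c)} of Definition {\rm\ref{defstrong}}.
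For every $t>0$,
\[
A(t)-A_0\in H,\qquad B(t)\in H,\qquad d_{A(t)}B(t)=0,\qquad \|B(t)\|_2\le\|B_0\|_2 .
\]
Moreover $A-A_0\in W^{1,2}(a,T;H)$ whenever $0<a<T<\infty$.
\end{proposition}

\begin{proof}
By Proposition \ref{propap} and the Arzel\`a-Ascoli theorem, there is a sequence
$\tau\to0$ along which $A^\tau$ converges in $L^4$, uniformly on bounded time
intervals, to a path $A$. For each $t$ the convergence is also weak in $W_1$.
Thus $A(t)-A_0\in H$, and \eqref{holder} and the first bound in \eqref{W1} hold
for $A$. By \eqref{W1}, $A^\tau-A_0$ is bounded in $W^{1,2}(a,T;H)$, so $A-A_0$
lies in this space. In particular $A$ is continuous into $W_1$ for $t>0$.

Fix $t>0$ and let $k=\lceil t/\tau\rceil$. Then $A_k\to A(t)$ strongly in $L^4$
and weakly in $W_1$, so $B_k\to B(t)$ weakly in $L^2$. Hence
$\|B(t)\|_2\le\|B_0\|_2$. For each 1-form $\eta\in H$ we also have
$d_{A_k}\eta\to d_{A(t)}\eta$ in $L^2$, so that
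\begin{equation}\label{conv}
(V^\tau(t),\eta)=-(B_k,d_{A_k}\eta)\longrightarrow-(B(t),d_{A(t)}\eta),
\end{equation}
boundedly for $t$ in bounded intervals.

{\it Continuity at $t=0$.} As $t\downarrow0$, \eqref{holder} shows that
$A(t)\to A_0$ in $L^4$ and $d^*A(t)\to d^*A_0$ in $L^2$. Since $A(t)$ stays bounded
in $W_1$, $B(t)\to B_0$ weakly in $L^2$. The convergence is strong because
$\|B(t)\|_2\le\|B_0\|_2$. Therefore $dA(t)\to dA_0$ in $L^2$, and \eqref{fried}
gives $A(t)\to A_0$ in $W_1$.

{\it The equation for every $t>0$.} Let $X$ be the space of 1-forms in $H$, and let
$\G(A)\in X^*$ be the functional $\eta\mapsto(B,d_A\eta)$. Integration of
\eqref{conv} gives
\begin{equation}\label{inteq}
A(t)-A_0=-\int_0^t\G(A(s))\,ds\qquad\text{in }X^* .
\end{equation}
The map $\G:W_1\to X^*$ is a continuous cubic polynomial, so
$\G(A(\cdot))\in W^{1,2}(a,T;X^*)$. By \eqref{inteq} it equals $-A'$ almost
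everywhere, so it also lies in $L^2(a,T;X)$. By the Lions-Magenes lemma it agrees
almost everywhere with a continuous map into $L^2$. The agreement holds
everywhere, since both maps are continuous into $X^*$. Now \eqref{inteq} shows
that $A\in C^1((0,\infty);L^2)$ and that
\[
(B(t),d_{A(t)}\eta)=-(A'(t),\eta)\qquad\text{for all }\eta\in X,\ t>0 .
\]
Lemma \ref{lemreg}, with $\psi=0$, gives the remaining assertions.
\end{proof}

\subsection{The pointwise bound on the curvature}

\begin{proposition}\label{propsup}
The path constructed in Proposition {\rm\ref{proplim}} satisfies \eqref{sup}.
\end{proposition}

\begin{proof}
Let $u=|B|$. For $p\ge1$ and $L>1$ define
\[
\varphi(s)=\min\{\max(s,1/L),L\}^{p-1},\qquad
G(s)=\int_0^s\varphi(\sigma)^2\sigma\,d\sigma,\qquad \Phi(t)=\int_MG(u),
\]
and put $f=\varphi(u)$ and $w=fu=|fB|$. Then $\Phi\le\frac12\|w\|_2^2$, because
$\varphi$ is nondecreasing. Where $1/L<u<L$ we have $f=u^{p-1}$ and $w=u^p$.
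Elsewhere $df=0$ almost everywhere. Hence $fB$ and $f^2B$ belong to $H$, and
\begin{equation}\label{df}
u|df|\le(1-1/p)|dw| .
\end{equation}

By Proposition \ref{proplim}, $B\in W^{1,2}(a,T;L^2)$ and $B'=d_AA'$, with
$A'\in H$ at almost every time. The function $\xi\mapsto G(|\xi|)$ has the Lipschitz
gradient $\varphi(|\xi|)^2\xi$. So $\Phi$ is locally absolutely continuous on
$(0,\infty)$. Since $A'=-\D_AB$, \eqref{green} gives
\[
\Phi'=(d_AA',f^2B)=-(\D_AB,\D_A(f^2B))=-\|\D_A(fB)\|_2^2+\|u\,df\|_2^2 .
\]
The last equality is pointwise algebra. Indeed
$\D_A(fB)=f\D_AB+\gamma(df)B$, where $\gamma(df)=\sum_j(e_jf)\gamma_j$ and
$|\gamma(df)B|=u|df|$, while $\D_A(f^2B)=f^2\D_AB+2f\gamma(df)B$. Apply
\eqref{df}, and \eqref{GF} with $\w=fB$ and $\theta=1/(2p)$, to obtain
\begin{equation}\label{moser}
\Phi'+\frac1{2p}\|w\|_{W_1}^2\le Cp^3\|w\|_2^2 .
\end{equation}

Let $0<a<b<t$ with $b-a\le1$. Multiply \eqref{moser} by
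$2p\min\{1,(s-a)/(b-a)\}$ and integrate in time from $s=a$. With Sobolev's
inequality this gives
\[
\sup_{b\le s\le t}2p\,\Phi(s)+\int_b^t\|w\|_6^2\,ds
\le\frac{Cp^4}{b-a}\int_a^t\|w\|_2^2\,ds .
\]
As $L\to\infty$ we have $2pG(u)\to u^{2p}$ and $w\to u^p$, with $w\le u+u^p$. By
Fatou's lemma and dominated convergence, the inequality persists with $2p\Phi$
replaced by $\|u^p\|_2^2$ and $w$ by $u^p$. Since
$\int_Mh^{10/3}\le\|h\|_2^{4/3}\|h\|_6^2$ for $h\ge0$, it follows that
\begin{equation}\label{rev}
\int_b^t\!\!\int_Mu^{10p/3}\le
\Big(\frac{Cp^4}{b-a}\int_a^t\!\!\int_Mu^{2p}\Big)^{5/3}.
\end{equation}

Given $t>0$, set $r=\frac12\min(t,1)$, $a_j=t-\frac r2(1+2^{-j})$ and $p_j=(5/3)^j$
for $j\ge0$. Let $N_j$ be the norm of $u$ in $L^{2p_j}((a_j,t)\times M)$. Then
$N_0\le Er^{1/2}$, and \eqref{rev} gives
\[
N_{j+1}\le(C^{j+1}/r)^{1/(2p_j)}N_j .
\]
We have $\sum_j1/(2p_j)=5/4$ and $\sum_j(j+1)/p_j<\infty$. Therefore
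$N_j\le CEr^{-3/4}$ for all $j$, and so $u\le CEr^{-3/4}$ almost everywhere on
$(t-r/2,t)\times M$. As $B$ is continuous into $L^2$, this bound holds also at
time $t$.
\end{proof}

\subsection{Uniqueness and conclusion of the proof}

\begin{proof}[Proof of Theorems \ref{thmN} and \ref{thmD}]
Propositions \ref{proplim} and \ref{propsup} provide a strong solution with
$A(t)-A_0\in H$ and $B(t)\in H$ for $t>0$. In case (N) this is the existence
statement of Theorem \ref{thmN}, and in case (D) it is that of Theorem \ref{thmD}.

For uniqueness we follow \cite[Section 9.5]{CG}. Let $A$ and $\hat A$ be strong
solutions as in either uniqueness statement. Put $v=\hat A-A$ and $y=\|v\|_2^2$,
and fix $T<\infty$. The boundary hypothesis of \eqref{diff} holds for every $t>0$.
By \eqref{diff} and conditions d) and e), there is a number $\lambda$ such that
\[
y'(t)\le-(\hat B+B,[v\wedge v])\le\lambda\,t^{-3/4}y(t),\qquad 0<t\le T .
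\]
Thus $e^{-4\lambda t^{1/4}}y(t)$ is nonincreasing on $(0,T]$. It is continuous at
$t=0$ and vanishes there. Hence $y=0$ on $[0,T]$.
\end{proof}

\end{document}
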